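\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{observation}[proposition]{Observation}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{lemma}[proposition]{Lemma}

\def\cdc{\operatorname{cdc}}
\def\dcdc{\operatorname{dcdc}}
\def\Tr{\operatorname{Tr}}
\def\E{\mathbb{E}}
\def\Ent{\mathbb{H}}

\begin{document}

\title{The enumeration of cycle double covers via loop-erased walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang and Loebl expressed the number of graphs with a specified \emph{directed cycle double cover} as a Gaussian matrix integral and asked for its calculation. We count such covers in individual graphs. Every bridgeless simple graph with $n$ vertices, $m$ edges and maximum degree $\Delta$ has $2^m\prod_v(\deg v)!$ cycle double covers, up to a factor $\Delta^{O(\sqrt{mn})}$. For regular graphs we find the sharp second-order term: a bridgeless $d$-regular graph has at least $\bigl(2^{d/2}\,d!\,e^{-\sqrt{3d\log d}-O(\sqrt d)}\bigr)^n$ cycle double covers, and the complete graph attains this bound. Without the powers of two, the same results hold for the directed cycle double covers of $4$-edge-connected graphs. The integral of Kang and Loebl turns out to be $N^{N^2/2}\exp\bigl(-N^2-\sqrt{3N^3\log N}+O(N^{3/2})\bigr)$.
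\end{abstract}

\maketitle

\section{Introduction}
\label{sec.int}

Let $G$ be a simple graph with $n$ vertices, $m$ edges, maximum degree $\Delta$ and no isolated vertex. A \emph{cycle} never repeats a vertex. Logarithms are natural, and all constants hidden in $O(\cdot)$ are absolute. We study the following two numbers.

\begin{notation}
A \emph{cycle double cover (CDC)} of $G$ is a multiset of cycles which contains every edge exactly twice. A \emph{directed cycle double cover (DCDC)} is a set of directed cycles, each of length at least three, which traverses every edge exactly once in each direction. Their numbers are denoted by $\cdc(G)$ and $\dcdc(G)$.
\end{notation}

\subsection{The motivation}
Gaussian integrals over Hermitian matrices enumerate maps \cite{BIPZ}. The faces of a map traverse each edge once in each direction, but they are only closed walks. The integral does not see whether a face meets itself, and this is the whole difficulty of the cycle double cover conjectures \cite{J85}.

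Kang and Loebl \cite{KL} proposed an integrand which does see it. For an $N\times N$ Hermitian matrix $M$ they put
\[
\xi(M)=\sum_{K}\ \prod_{C\in K}\ \prod_{ij\in C}M_{ij},
\]
where $K$ runs through the sets of arc-disjoint directed cycles of length at least three on $\{1,\dots,N\}$. Write $\langle\cdot\rangle$ for the expectation under the density proportional to $e^{-N\Tr(M^2)/2}$. In labelled form, their application of Wick's theorem reads
\begin{equation}\label{eq.KL}
\langle\xi\rangle=\sum_{G}\dcdc(G)\,N^{-e(G)},
\end{equation}
where $G$ runs through the edge sets of the complete graph $K_N$, and $e(G)$ is the number of edges. They left the calculation of $\langle\xi\rangle$ open. Behind it stands a more basic question: how many covers does a given graph have?

\subsection{Existence and enumeration of covers}
The existence problem for undirected covers was settled in 2026; see \cite{Oum} for an exposition.

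\begin{theorem}[\cite{OAI}]\label{thm.cdc}
Every bridgeless graph has a CDC.
\end{theorem}

The \emph{directed cycle double cover conjecture} asserts the same for DCDCs, and it is open. Work on enumeration has concentrated on cubic graphs. Hu\v{s}ek and \v{S}\'amal \cite{HS1} conjectured that a $2$-connected cubic graph has at least $2^{n/2-1}$ CDCs. In \cite{HS2} they proved this for $3$-edge-colourable graphs, and they obtained an exponential bound for $3$-connected cubic graphs of girth at least $16$. Wei\ss, Akpanya and Niemeyer \cite{WAN} classified the $3$-connected planar cubic graphs with only one orientable cover. We know of no earlier asymptotic determination of $\cdc(G)$ or $\dcdc(G)$ for graphs of large degree.

\subsection{Main contribution}
Our first result (Theorem \ref{thm.main1}) determines $\cdc(G)$ up to a factor $e^{o(m)}$ for \emph{every} bridgeless graph whose average degree is much larger than $\log^2\Delta$. Our main result (Theorem \ref{thm.main2}) is the asymptotically sharp lower bound for regular graphs, including its second-order term. It plays the role that Schrijver's bounds play for Eulerian orientations and for perfect matchings \cite{S83,S98}. Both results hold for DCDCs of $4$-edge-connected graphs. Theorem \ref{thm.main3} proves sharpness and calculates $\langle\xi\rangle$.

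We do not prove the directed cycle double cover conjecture, and our bounds give no information about cubic graphs.

\subsection{Enumeration of cycle double covers}
Recall that a $4$-edge-connected graph has two edge-disjoint spanning trees \cite{NW,T61}.

\begin{theorem}\label{thm.main1}
There is an absolute constant $C$ such that the following holds.
\begin{enumerate}[\rm(a)]
\item If $G$ is bridgeless, then
\[
\Delta^{-C\sqrt{mn}}\ \le\ \frac{\cdc(G)}{2^m\prod_v(\deg v)!}\ \le\ 1 .
\]
\item If $G$ has two edge-disjoint spanning trees, then
\[
\Delta^{-C\sqrt{mn}}\ \le\ \frac{\dcdc(G)}{\prod_v(\deg v)!}\ \le\ 1 .
\]
\end{enumerate}
\end{theorem}

The exponent in (a) has the right order for $K_{2,s}$. Its CDCs correspond to loopless $2$-regular multigraphs on $s$ points, so there are at most $s!$ of them. For regular graphs the loss is smaller, and we determine the worst case. No relation between $n$ and $d$ is assumed.

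\begin{theorem}\label{thm.main2}
There is an absolute constant $C$ such that the following holds for every $d$-regular graph $G$.
\begin{enumerate}[\rm(a)]
\item If $G$ is bridgeless, then
\[
\cdc(G)\ \ge\ \Bigl(2^{d/2}\,d!\;e^{-\sqrt{3d\log d}-C\sqrt d}\Bigr)^n .
\]
\item If $G$ has two edge-disjoint spanning trees, then
\[
\dcdc(G)\ \ge\ \Bigl(d!\;e^{-\sqrt{3d\log d}-C\sqrt d}\Bigr)^n .
\]
\end{enumerate}
\end{theorem}

\subsection{The complete graph and the matrix integral}
Up to the value of $C$, both bounds of Theorem \ref{thm.main2} are attained by $K_{d+1}$.

\begin{theorem}\label{thm.main3}
Each of the three numbers
\[
\dcdc(K_N),\qquad 2^{-\binom N2}\cdc(K_N),\qquad N^{\binom N2}\langle\xi\rangle
\]
equals $\ (N-1)!^{\,N}\exp\bigl(-\sqrt{3N^3\log N}+O(N^{3/2})\bigr)$. In particular,
\[
\langle\xi\rangle=N^{N^2/2}\exp\Bigl(-N^2-\sqrt{3N^3\log N}+O(N^{3/2})\Bigr).
\]
Moreover, with probability tending to one, a uniformly random DCDC of $K_N$ has $(1+o(1))N^{3/2}/\sqrt{3\log N}$ cycles, and all but a fraction $o(1)$ of them have length $(1+o(1))\sqrt{3N\log N}$.
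\end{theorem}

The lower bounds come from a loop-erased random walk \cite{Lawler,Wilson} which uses every arc once and avoids the last $\ell$ vertices of its current path. The erased cycles form the cover. Each cycle costs about $\frac32\log d$ in entropy, while the avoidance costs at most about $\ell/d$ per arc. A lemma on sets of integers (Lemma \ref{lem.int}) shows that about $\ell^2/(2d)$ is recovered for each cycle. The two terms cancel for $\ell=\sqrt{3d\log d}$.

\medskip
Section \ref{sec.wick} contains the upper bounds of Theorem \ref{thm.main1} and a device for removing cycles of length two. In Section \ref{sec.walk} we introduce the walk and prove Theorem \ref{thm.main1}. Theorems \ref{thm.main2} and \ref{thm.main3} are proved in Sections \ref{sec.reg} and \ref{sec.complete}.

\section{Pairings and reserves}
\label{sec.wick}

Let $2G$ be obtained from $G$ by replacing each edge with two labelled parallel copies. In an Eulerian orientation of $2G$, each vertex $v$ has indegree and outdegree $\deg v$. A \emph{symmetric orientation} directs the two copies of every edge oppositely; we fix one for each graph. A cycle of length two is a \emph{digon}. Thus a DCDC is a decomposition of the symmetric orientation into directed cycles, none of which is a digon.

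A \emph{pairing} of $2G$ splits the $2\deg v$ edges at each vertex $v$ into pairs. It decomposes $2G$ into closed trails.

\begin{proposition}\label{prop.upper}
We have $\dcdc(G)\le\prod_v(\deg v)!$ and $\cdc(G)\le2^m\prod_v(\deg v)!$.
\end{proposition}

\begin{proof}
A DCDC is determined by the bijections it induces between the entering and the leaving arcs at the vertices. This gives the first bound.

Take a CDC, list its cycles, and distribute the two copies of each edge between the two cycles through it. The $2^m$ distributions give $2^{m-r}$ decompositions of $2G$, where $r$ is the number of cycles listed twice. Each of these has at least $2^r$ orientations. Hence
\begin{equation}\label{eq.oriented}
2^m\cdc(G)\le\#\{\text{decompositions of $2G$ into directed cycles without digons}\}.
\end{equation}
The right side is at most the sum of $2^{\#\text{trails}}$ over all pairings. Form the pairs one at a time. When $2j$ edges remain unpaired at a vertex, the first of them has $2j-1$ possible partners, and at most one choice closes a trail. So the sum is at most $\prod_v\prod_{j\le\deg v}2j=4^m\prod_v(\deg v)!$.
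\end{proof}

The next bound is due to Schrijver \cite{S83}.

\begin{observation}\label{obs.euler}
The graph $2G$ has at least $4^m(2\Delta+1)^{-n}$ Eulerian orientations.
\end{observation}

\begin{proof}
Each pairing becomes a system of bijections from entering to leaving arcs once its trails are oriented. Each Eulerian orientation has $\prod_v(\deg v)!$ such systems. So there are at least
$\prod_v\frac{(2\deg v-1)!!}{(\deg v)!}=\prod_v\binom{2\deg v}{\deg v}2^{-\deg v}$ orientations. Now use $\binom{2k}k\ge4^k/(2k+1)$.
\end{proof}

Our walk will leave a few digons. We absorb them with edges put aside in advance.

\begin{definition}
A spanning subgraph $H$ of $G$ with at most $2n$ edges is a \emph{reserve} if every graph $B$ with $H\subseteq B\subseteq G$ has a CDC. It is a \emph{directed reserve} if every such $B$ has a DCDC.
\end{definition}

\begin{proposition}\label{prop.reserve}
A bridgeless graph has a reserve. A graph with two edge-disjoint spanning trees has a directed reserve.
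\end{proposition}

\begin{proof}
For the first claim take a maximal spanning forest. For each of its edges add one edge whose fundamental cycle contains it. Every graph between this subgraph and $G$ is bridgeless, and Theorem \ref{thm.cdc} applies.

The second claim follows from classical constructions of Jaeger \cite{J79} and Tutte \cite{T49}. Let $H=T_1\cup T_2$ be the union of the two trees and let $H\subseteq B\subseteq G$. The sum modulo two of the fundamental cycles of $T_i$ in $B$ is an even subgraph $C_i\supseteq B\setminus T_i$. Every edge of $B$ lies in exactly two of $C_1$, $C_2$ and $C_3=C_1\triangle C_2$. An Eulerian orientation of $C_i$ gives a flow $f_i$ with values $0,\pm1$. Consider the four flows $\frac12(\pm f_1\pm f_2\pm f_3)$ with an even number of minus signs. On every edge they take the values $1,-1,0,0$ in some order. Decomposing them into directed cycles gives a DCDC of $B$.
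\end{proof}

This is the only place where Theorem \ref{thm.cdc} is used.

\section{Loop-erased walk with a window (Proof of Theorem \ref{thm.main1})}
\label{sec.walk}

We treat two cases in parallel. In the \emph{directed case}, $H$ is a directed reserve, $\Gamma=G-E(H)$, and $D$ is the symmetric orientation of $2\Gamma$. In the \emph{undirected case}, $H$ is a reserve, $\Gamma=G-E(H)$, and $D$ is a uniformly random Eulerian orientation of $2\Gamma$.

Let $\Gamma(v)$ be the neighbourhood of $v$ in $\Gamma$ and put $d_v=|\Gamma(v)|$. Let $O_v$ be the set of the $d_v$ arcs of $D$ leaving $v$. For a set $Z$ of arcs and a set $S$ of vertices, $Z[S]$ denotes the number of arcs of $Z$ with head in $S$. Note that $O_v[S]\le2|S|$.

\medskip\noindent
{\bf Construction of the walk.}
The parameters are an integer $\ell\ge1$ and a threshold $P\in(0,\infty]$. We maintain a directed path $x_0x_1\dots x_h$. Initially it is a single vertex and all arcs are \emph{unused}. Whenever $h=0$ and no unused arc leaves $x_0$, we replace $x_0$ by the first vertex which some unused arc leaves; if there is none, we stop. A \emph{step} consists of the following.
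\begin{enumerate}[1.]
\item Let $v=x_h$, let $R$ be the set of unused arcs leaving $v$, and let $t=|R|$. The \emph{window} is $W=\{x_j: h-\ell\le j<h\}$, where negative indices are ignored. A vertex is \emph{popular} if there have already been at least $P$ rejections of arcs entering it. Let $T$ be the set of vertices of $W$ which are not popular, and put $\rho=R[T]/t$.
\item If $\rho\le1/2$, draw arcs from $R$ uniformly with replacement until one has its head outside $T$. Accept that arc; each earlier draw is a \emph{rejection}. If $\rho>1/2$, the step is \emph{free}: draw one uniform arc from $R$ and accept it.
\item The accepted arc becomes used. If its head is not on the path, extend the path by it. If its head is $x_i$, we \emph{close} the cycle $x_i\dots x_hx_i$ \emph{at} $x_i$: we record this cycle and shorten the path to $x_0\dots x_i$.
\end{enumerate}

The used arcs always consist of the recorded cycles and the path. Since $D$ is Eulerian, $t\ge1$ whenever $h>0$. So the walk ends with a decomposition $K$ of $D$ into directed cycles. Every pair $(v,t)$ with $1\le t\le d_v$ occurs at exactly one step. A sum without a stated range is over all steps. Thus
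\begin{equation}\label{eq.harm}
\sum\frac1t\le n(1+\log\Delta),\qquad\text{and}\qquad \rho\le\frac{2\ell}t\ \text{ at every step.}
\end{equation}
Call a cycle \emph{short} if its length is at most $\ell+1$, and \emph{long} otherwise. A short cycle is closed in a free step or at a popular vertex. A free step has $t<4\ell$.

Let $K_2$ be the set of digons in $K$, and define the \emph{cost} of the walk as
\[
\Lambda=\E\Bigl[\ \sum_{\text{steps not free}}\log\frac1{1-\rho}\ +\ |K|\log(4\Delta^{3/2})\ +\ |K_2|\log\Delta\Bigr].
\]

\begin{proposition}\label{prop.entropy}
In the directed case $\log\dcdc(G)$, and in the undirected case $\log(2^{-m}\cdc(G))$, is at least
\[
\sum_v\log(\deg v)!-\Lambda-\frac{2m}{\sqrt\Delta}-O(n\log\Delta).
\]
\end{proposition}

\begin{proof}
Write $\Ent$ for entropy. We use the inequality $\Ent(X)\le\E\log(1/q(X))$, which holds for all positive weights $q$ of total at most one.

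Fix $D$ and let $\omega$ be the sequence of accepted arcs. Given the whole past, the accepted arc is uniform among $t(1-\rho)$ arcs, or among $t$ arcs in a free step. Conditioning does not increase entropy, so
\[
\Ent(\omega)\ge\sum_v\log d_v!-\E\sum_{\text{steps not free}}\log\frac1{1-\rho}.
\]
Give the step $(v,t)$ a code. If its accepted arc is the earliest arc of its cycle in $K$, the code is that arc; otherwise the code is $0$. In the latter case the accepted arc is the successor in $K$ of the last arc of the current path. Hence $K$ and the codes determine $\omega$. Exactly $|K|$ codes are nonzero. Give weight $1/(2\Delta^{3/2})$ to each arc and weight $1-1/(2\sqrt\Delta)$ to $0$. Summing over the at most $2m$ steps we get
\[
\Ent(\omega\mid K)\le\frac{2m}{\sqrt\Delta}+\E|K|\log(2\Delta^{3/2}).
\]
As $K$ is a function of $\omega$, these two estimates bound $\Ent(K)=\Ent(\omega)-\Ent(\omega\mid K)$ from below.

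Now let $B$ consist of $H$ and the edges which carry a digon of $K$. Replace the digons by a fixed cover of $B$, which exists since $H$ is a reserve of the appropriate kind. We obtain a random DCDC or CDC $\mathcal C$ of $G$. Giving weight $1/\Delta$ to the event that an edge carries a digon, and $1-1/\Delta$ to its complement, we get $\Ent(B)\le n+\E|K_2|\log\Delta$.

In the directed case $\mathcal C$ and $B$ determine $K$. Therefore $\log\dcdc(G)\ge\Ent(\mathcal C)\ge\Ent(K)-\Ent(B)$.

In the undirected case $\mathcal C$ and $B$ determine $|K|$ and leave at most $2^{|K|+e(\Gamma)}$ possibilities for the pair $(D,K)$. Indeed, it remains to direct the cycles and to distribute the two copies of each edge. Therefore
\[
\log\cdc(G)\ge\Ent(D)+\Ent(K\mid D)-\Ent(B)-(\E|K|+e(\Gamma))\log2 .
\]
Here $\Ent(D)\ge 2e(\Gamma)\log2-n\log(2\Delta+1)$ by Observation \ref{obs.euler}. Finally, $e(\Gamma)\ge m-2n$ and $\sum_v\log d_v!\ge\sum_v\log(\deg v)!-4n\log\Delta$.
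\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main1}]
The upper bounds are Proposition \ref{prop.upper}. For the lower bounds take $P=\infty$ and $\ell=\lceil\sqrt{m/n}\,\rceil$, and note that $m\ge n$. There are at most $4\ell n$ free steps, so $|K|\le2m/\ell+4\ell n=O(\sqrt{mn})$. For $\rho\le1/2$ we have $\log\frac1{1-\rho}\le2\rho$, so \eqref{eq.harm} gives $\Lambda=O(\sqrt{mn}\log\Delta)$. Also $2m/\sqrt\Delta\le\sqrt{2mn}$. Apply Propositions \ref{prop.reserve} and \ref{prop.entropy}.
\end{proof}

\section{Counting covers of regular graphs (Proof of Theorem \ref{thm.main2})}
\label{sec.reg}

Let $G$ be $d$-regular. By Theorem \ref{thm.main1} we may assume that $d$ is large. We run the walk with
\[
\ell=\lceil\sqrt{3d\log d}\,\rceil,\qquad P=d^{0.65}.
\]
By Proposition \ref{prop.entropy} it suffices to prove that
\begin{equation}\label{eq.goal}
\Lambda\le n\ell+O(n\sqrt d).
\end{equation}

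We first show that the unused arcs at a vertex point into the window about as often as all its arcs do (Lemmas \ref{lem.fresh} and \ref{lem.rej}). Different vertices may be exhausted at very different speeds, and the argument never compares them. We then express the cost through common neighbours of the vertices on the path (Lemma \ref{lem.two}) and apply the lemma on sets of integers.

Call a nonnegative random variable \emph{negligible} if its expectation is $O(nd^{1/2-c})$ for an absolute constant $c>0$. Multiplication by a fixed power of $\log d$ preserves this property. Up to Lemma \ref{lem.rej} we regard $D$ as fixed; the estimates are uniform in $D$.

An arc is \emph{fresh} if it has never been drawn. At a given moment, let $F_v\subseteq O_v$ be the set of fresh arcs, and let $Y_v\subseteq O_v$ be the set of unused arcs which have been rejected at least once. Thus $R=F_v\cup Y_v$. Quantities attached to a step are evaluated at its beginning.

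A step has at most two draws in expectation, so a given arc is drawn at most $2/t$ times in expectation. In particular a step has at most $2\rho$ rejections in expectation. By \eqref{eq.harm}, and since $\sum_v(d-d_v)\le4n$,
\begin{equation}\label{eq.basic}
\E\,\#\{\text{rejections}\}\le4\ell n(1+\log d),\qquad
\E\sum\frac{|Y_v|}t\le nd^{0.51},\qquad
\sum\frac{d-d_v}d\le4n .
\end{equation}
Put $\theta=\lfloor d^{0.85}\rfloor$. A vertex is \emph{low} if at most $\theta$ unused arcs leave it. A step is \emph{low} if $t\le\theta$, and \emph{high} otherwise. A step is \emph{new} if the preceding step extended the path, and \emph{old} otherwise. There are at most $|K|$ old steps.

\begin{lemma}\label{lem.old}
\begin{enumerate}[\rm(a)]
\item The number of cycles closed at a popular or a low vertex is negligible.
\item $\E|K|\le nd^{0.51}$.
\item The sum of $\min(1,2\ell/t)$ over the old steps is negligible.
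\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call popular and low vertices \emph{marked}, and let $A=\lceil d^{0.43}\rceil$. A step closes a cycle at one of the last $A$ marked vertices of the path with conditional probability at most $4A/t$. By \eqref{eq.harm} the number of these cycles is negligible.

Any other cycle closed at a marked vertex contains at least $A$ vertices which are marked at that time. After a vertex becomes low, at most $\theta+1$ further cycles through it are closed. A popular vertex lies on at most $d$ cycles, and by \eqref{eq.basic} the expected number of vertices which ever become popular is at most $nd^{-0.14}$. So the expected number of these other cycles is at most $2nd^{0.86}/A$.

(b) There are at most $nd/\ell$ long cycles and at most $4\ell n$ free steps. The remaining cycles are counted in (a).

(c) A low old step either follows a cycle counted in (a), or is one of the at most $n$ steps which follow a choice of $x_0$. The high old steps contribute at most $2\ell|K|/\theta$, which is negligible by (b).
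\end{proof}

For a vertex $u$ with $d_u>0$, a vertex set $S$ and an arc $e\in O_u$ with head $z$, put $g_S(e)=O_z[S]/(2\ell)$. Let $\bar g_S$ be the mean of $g_S$ over $O_u$.

\begin{lemma}\label{lem.typ}
Each vertex $u$ with $d_u>0$ has, with probability at least $1-e^{-\sqrt d}$, the following two properties at all times and for all sets $S$ of at most $\ell$ vertices.
\begin{enumerate}[\rm(a)]
\item All but at most $d^{1/4}$ vertices $v\in\Gamma(u)$ satisfy
\begin{equation}\label{eq.dev}
\Bigl|F_v[S]-\frac{|F_v|}{d_v}\,O_v[S]\Bigr|\le d^{0.4}.
\end{equation}
\item $\bigl|\sum_{e\in F_u}(g_S(e)-\bar g_S)\bigr|\le d^{0.8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may generate the draws as follows. Order each $O_v$ uniformly at random, independently for different $v$. At each draw, take the first fresh arc in this order with probability $|F_v|/t$, and otherwise take a uniform arc of $Y_v$. Then $F_v$ is always a final segment of the order, and it suffices to check all final segments. Only the vertices of $S$ within distance two of $u$ matter, so there are at most $(d^2+2)^\ell\le\exp(d^{0.51})$ sets to consider.

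Fix $S$. We use Hoeffding's inequality for sampling without replacement \cite{Hoef}. The at most $2\ell$ arcs from $v$ to $S$ occupy a uniformly random set of positions. Hence some final segment violates \eqref{eq.dev} with probability at most $2d\exp(-d^{0.8}/\ell)\le\exp(-d^{0.29})$. These events are independent for different $v$. So (a) fails for $S$ with probability at most $(d\exp(-d^{0.29}))^{d^{1/4}}\le\exp(-d^{0.53})$. Since $0\le g_S\le1$, (b) fails for $S$ with probability at most $2d\exp(-2d^{0.6})$. Now sum over $S$.
\end{proof}

For each step let $W'=\{x_j:h-2\ell\le j<h-\ell\}$, and put
\[
\alpha=\frac{O_v[W]}d,\qquad \alpha'=\frac{O_v[W']}d .
\]
Both numbers are at most $2\ell/d$.

\begin{lemma}\label{lem.fresh}
The sums $\sum\bigl|F_v[W]/t-\alpha\bigr|$ and $\sum\bigl|F_v[W']/t-\alpha'\bigr|$ are negligible.
\end{lemma}

\begin{proof}
Let $S$ stand for $W$ or for $W'$. Each term is at most $\min(1,2\ell/t)$, so by Lemma \ref{lem.old}(c) we may ignore the old steps.

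Consider a step $(u,s)$. Suppose that it extends the path to a vertex $v$. The set $S$ of the following step is known before $v$ is chosen, and $F_v$ does not change in between. Each $v$ is chosen with conditional probability at most $4/s$. By Lemma \ref{lem.typ}(a), the probability that $(u,s)$ is followed by a new step violating \eqref{eq.dev} is at most $4d^{1/4}/s+e^{-\sqrt d}$. So the number of these steps is negligible.

At every other new step,
\[
\Bigl|\frac{F_v[S]}t-\frac{O_v[S]}d\Bigr|
\le\frac{d^{0.4}}t+\frac{|F_v|}t\,O_v[S]\Bigl(\frac1{d_v}-\frac1d\Bigr)+\frac{|Y_v|}t\,\frac{O_v[S]}d
\le\frac{d^{0.4}}t+\frac{d-d_v}d+\frac{2\ell}d\,\frac{|Y_v|}t .
\]
The sum of the right side is negligible by \eqref{eq.harm} and \eqref{eq.basic}.
\end{proof}

An arc which is rejected again and again could still make $\rho$ large. Popular vertices were exempted from the window in order to prevent this.

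\begin{lemma}\label{lem.rej}
The sum $\sum\max(\rho-\alpha,0)$ is negligible. So is the number of short cycles.
\end{lemma}

\begin{proof}
We have $\rho\le F_v[W]/t+Y_v[T]/t$. By Lemma \ref{lem.fresh} it suffices for the first claim to show that $\sum Y_v[T]/t$ is negligible.

\emph{High steps.} The old ones are covered by Lemma \ref{lem.old}(c). Consider a step $(u,s)$, and let $T_0$ be the set of those among the last $\ell$ vertices of the path which are not popular. If this step extends the path, then the next step has $T\subseteq T_0$. By the definition of popularity, $\sum_zY_z[T_0]\le\ell P$. Each $z$ is chosen with conditional probability at most $4/s$. Hence the high new steps contribute in expectation at most
\[
\frac{4\ell P}{\theta}\,n(1+\log d)\le nd^{0.31}.
\]
In particular, the sum of $\max(\rho-\alpha,0)$ over the high steps is negligible.

\emph{Low steps.} Let $y$ be the number of arcs which belong to $Y_v$ at some low step $(v,t)$. The low steps contribute at most $(1+\log d)\,y$, so we show that $y$ is negligible. The arcs counted by $y$ are of two kinds.

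An arc of the first kind is rejected for the first time in a low step. The expected number of these is at most twice the expected sum of $F_v[W]/t$ over the low steps. By Lemma \ref{lem.fresh} this is at most $4n\theta\ell/d$ plus a negligible amount.

An arc of the second kind is rejected in a high step $(v,t)$ and is not drawn in any later high step. Given the rejection, it escapes the first draws of the later high steps at $v$ with probability at most $\prod_{s=\theta+1}^{t-1}(1-1/s)=\theta/(t-1)\le1$. So the expected number of these arcs is at most
\[
\E\sum_{\text{high}}\frac{2\rho\,\theta}{t-1}\le2\,\E\sum_{\text{high}}\max(\rho-\alpha,0)+\frac{4\ell\theta}d\,n(1+\log d).
\]
Since $\theta\ell/d\le d^{0.36}$, both kinds are negligible. This proves the first claim.

A free step has $\rho-\alpha\ge1/4$. The second claim now follows from Lemma \ref{lem.old}(a).
\end{proof}

For a vertex $u$ and a vertex set $S$ put $q(u,S)=\sum_{z\in\Gamma(u)}|\Gamma(z)\cap S|$. For each step let
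\[
U=\{x_j:h-\ell<j\le h\},\quad U'=\{x_j:h-2\ell<j\le h-\ell\},\quad
\beta=\frac{q(v,U)}{d^2},\quad\beta'=\frac{q(v,U')}{d^2}.
\]
If the step extends the path, then $U$ and $U'$ are the sets $W$ and $W'$ of the next step. From now on expectations include the choice of $D$.

\begin{lemma}\label{lem.two}
The numbers $\bigl|\E\sum\alpha-\E\sum\beta\bigr|$ and $\bigl|\E\sum\alpha'-\E\sum\beta'\bigr|$ are negligible.
\end{lemma}

\begin{proof}
The two proofs are the same, and we give the first. Let $p(u,S)=2\ell\sum_{e\in O_u}g_S(e)$ be the number of directed walks of length two from $u$ to $S$ in $D$. We first compare $\alpha$ with $p$, and then $p$ with $q$.

If a step accepts the arc $e$ and extends the path, then the next step has $\alpha=\frac{2\ell}dg_U(e)$. Hence $\sum\alpha$ and $\sum\frac{2\ell}dg_U(e)$ differ by at most $2\ell|K|/d$, which is negligible. Given the past, $e$ is uniform in a set of at least $t/2$ arcs, and this set differs from $F_v$ in at most $|Y_v|+2\ell$ arcs. So whenever the inequality of Lemma \ref{lem.typ}(b) holds for $v$ and $U$, the conditional mean of $\frac{2\ell}dg_U(e)$ differs from $p(v,U)/d^2$ by at most
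\[
\frac{2\ell}d\Bigl(\frac{2(d^{0.8}+|Y_v|+2\ell)}t+\frac{d-d_v}d\Bigr).
\]
By \eqref{eq.harm}, \eqref{eq.basic} and Lemma \ref{lem.typ}, the numbers $\E\sum\alpha$ and $\E\sum p(v,U)/d^2$ differ negligibly. In the directed case $p=q$, and we are done.

In the undirected case call $u$ \emph{unbalanced} if $|p(u,S)-q(u,S)|>d^{0.95}\ell$ for some $S$ with $|S|\le\ell$. The steps at the other vertices contribute at most $n\ell d^{-0.05}$ to $\sum|p(v,U)-q(v,U)|/d^2$, and each unbalanced vertex contributes at most $2\ell$. It therefore suffices to show that the expected number of unbalanced vertices is at most $nd^{-1/3}$.

For an edge $xy$ of $\Gamma$, let $a_{xy}\in\{0,1,2\}$ be the number of arcs from $x$ to $y$. Then
\[
p(u,S)-q(u,S)=\sum_{z\in\Gamma(u)}(a_{uz}-1)\,|\Gamma(z)\cap S|+\sum_{z\in\Gamma(u)}a_{uz}\sum_{w\in\Gamma(z)\cap S}(a_{zw}-1).
\]
Let $\mathcal A_u$ be the event that for some $S$ the first sum exceeds $d^{0.95}\ell/2$ in absolute value. Let $\mathcal B_u$ be the event that the second sum does so for some $S$ and some coefficients from $\{0,1,2\}$ in place of the $a_{uz}$.

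Let $\mu$ be the uniform measure on \emph{all} orientations of $2\Gamma$. Under $\mu$ the variables $a_{xy}-1=-(a_{yx}-1)$ are centred, and independent for different edges. Apply Hoeffding's inequality, and sum over the at most $\exp(d^{0.51})$ relevant sets and the at most $3^d$ choices of coefficients. This gives
\[
\mu(\mathcal A_u)\le\exp(-d^{0.89}),\qquad\mu(\mathcal B_u)\le\exp(-d^{1.39}).
\]
For $E'\subseteq E(\Gamma)$ let $\delta(E')$ be the relative entropy of the law of $D$ with respect to $\mu$, both restricted to the copies of $E'$. Observation \ref{obs.euler} gives $\delta(E(\Gamma))\le n\log(2d+1)$. We use two standard facts. First, if each edge lies in at most $r$ of the sets $E_u$, then $\sum_u\delta(E_u)\le r\,\delta(E(\Gamma))$; this is Shearer's inequality \cite{CGFS}. Second, an event $\mathcal A$ determined by $E'$ holds for $D$ with probability at most $(\delta(E')+1)/\log(1/\mu(\mathcal A))$.

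The event $\mathcal A_u$ is determined by the edges at $u$, so $r=2$. The event $\mathcal B_u$ is determined by the edges meeting $\Gamma(u)$, so $r=2d$. Hence the expected number of unbalanced vertices is at most
\[
n\,\frac{2\log(2d+1)+1}{d^{0.89}}+n\,\frac{2d\log(2d+1)+1}{d^{1.39}}\le nd^{-1/3}.\qedhere
\]
\end{proof}

The trivial bound $\beta\le\ell/d$ is not enough for the constant $3$ in Theorem \ref{thm.main2}. We improve it by the following lemma.

\begin{lemma}[A lemma on sets of integers]\label{lem.int}
Let $I\subseteq\mathbb Z$, and let $J$ be an interval of at least $\ell$ integers with largest element $h$. Put $\nu(j)=|I\cap(j-\ell,j]|$ and $\nu'(j)=|I\cap(j-2\ell,j-\ell]|$. Then for $0<\varepsilon\le1$,
\[
\sum_{j\in I\cap J}\nu(j)\ \le\ \sum_{j\in I\cap J}\Bigl(\min(\ell,\,h-j+1)+2\varepsilon\ell+\frac{\nu'(j)}\varepsilon\Bigr).
\]
\end{lemma}

\begin{proof}
Since $\nu\le\ell$, the inequality holds term by term for $j\le h-\ell$. Let $j_1>\dots>j_k$ be the elements of $I\cap(h-\ell,h]$; we may assume $k\ge1$. Put
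\[
b=|I\cap(h-2\ell,h-\ell]|,\qquad u_r=h-j_r+1-r,\qquad \Sigma'=\sum_{r=1}^k\nu'(j_r).
\]
Then $0\le u_1\le\dots\le u_k$. We have $\nu(j_r)\le k-r+1+b$, so
\[
\sum_{r=1}^k\bigl(\nu(j_r)-(h-j_r+1)\bigr)\le\sum_{r=1}^k(b-u_r).
\]
Let $Q=\lceil\varepsilon k\rceil$ and choose $s\le Q$ with $\nu'(j_s)\le\Sigma'/Q$. Of the $b$ elements of $I\cap(h-2\ell,h-\ell]$, at most $h-j_s=u_s+s-1$ exceed $j_s-\ell$, and the others are counted by $\nu'(j_s)$. Hence $b-u_r\le\varepsilon k+\Sigma'/Q$ for all $r\ge Q$. For the fewer than $\varepsilon k$ remaining values of $r$ we use $b-u_r\le\ell$. As $k\le\ell$, we get $\sum_r(b-u_r)\le2\varepsilon\ell k+\Sigma'/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main2}]
Let $\varepsilon=(\log d)^{-1/2}$. Consider a long cycle $x_i\dots x_hx_i$ of length $L$, together with the path $x_0\dots x_h$ at the step which closes it. Its arcs were accepted in $L$ steps, at which the path was $x_0\dots x_j$ for $j\in J=\{i,\dots,h\}$.

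For a vertex $z$ let $I_z=\{j:x_j\in\Gamma(z)\}$, and let $\nu_z,\nu_z'$ be the functions of Lemma \ref{lem.int} for $I_z$. At the step with index $j$ we have
\[
d^2\beta=\sum_{z:\,j\in I_z}\nu_z(j),\qquad d^2\beta'=\sum_{z:\,j\in I_z}\nu'_z(j).
\]
Each $j$ lies in at most $d$ sets $I_z$, and $\sum_{j\in J}\min(\ell,h-j+1)=L\ell-\binom\ell2$. Summing Lemma \ref{lem.int} over $z$ shows that over these $L$ steps the sum of $\beta-\beta'/\varepsilon$ is at most
\[
(1+2\varepsilon)\frac{L\ell}d-\frac1d\binom\ell2 .
\]
For the steps of a short cycle we use $\beta\le\ell/d$. The total length of the cycles is at most $nd$, and $\frac1d\binom\ell2\ge\frac32\log d-1$. Hence, if $k$ is the number of long cycles,
\begin{equation}\label{eq.beta}
\sum\beta\ \le\ (1+2\varepsilon)n\ell-k\Bigl(\frac32\log d-1\Bigr)+\frac1\varepsilon\sum\beta'.
\end{equation}

We have $k\le nd/\ell$, so $\E|K|=O(n\sqrt{d/\log d})$ by Lemma \ref{lem.rej}. An arc with head in $W'$ is never rejected, and it closes a cycle when accepted. Thus a step closes a cycle with conditional probability at least $F_v[W']/t$. By Lemmas \ref{lem.fresh} and \ref{lem.two}, $\E\sum\beta'$ exceeds $\E|K|$ by at most a negligible amount. So the last term of \eqref{eq.beta} has expectation $O(n\sqrt d)$. Since also $\varepsilon n\ell=O(n\sqrt d)$, Lemma \ref{lem.two} gives
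\[
\E\sum\alpha\ \le\ n\ell-\tfrac32\,\E k\,\log d+O(n\sqrt d).
\]
Finally, for $\rho,\alpha\le1/2$ we have $\log\frac1{1-\rho}\le\alpha+\alpha^2+2\max(\rho-\alpha,0)$, and $\sum\alpha^2=O(n\log d)$. Digons are short cycles. By Lemma \ref{lem.rej},
\[
\Lambda\ \le\ \E\sum\alpha+\E k\,\log(4d^{3/2})+O(n\sqrt d)\ \le\ n\ell+O(n\sqrt d).
\]
This is \eqref{eq.goal}.
\end{proof}

\section{Counting covers of the complete graph (Proof of Theorem \ref{thm.main3})}
\label{sec.complete}

We now prove the matching upper bound. As in the entropy arguments of Radhakrishnan \cite{Rad} and of Linial and Luria \cite{LL}, we reveal the cycles in a random order.

Let $N$ be large, $m=\binom N2$ and $L_0=\sqrt{3N\log N}$. Let $\mathcal K_1$ be the set of decompositions of the symmetric orientation of $2K_N$ into directed cycles, \emph{with digons allowed}. Let $\mathcal K_2$ be the set of decompositions of $2K_N$ into directed cycles without digons. The length of a cycle $C$ is denoted by $|C|$.

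\begin{proposition}\label{prop.kraft}
For $\sigma\in\{1,2\}$,
\[
\sum_{K\in\mathcal K_\sigma}\ \prod_{C\in K}\exp\Bigl(\frac{3(|C|-L_0)^2}{8N}\Bigr)\ \le\ \sigma^{2m}\,(N-1)!^{\,N}\exp\bigl(-NL_0+O(N^{3/2})\bigr).
\]
\end{proposition}

\begin{proof}
Put $p_L=1/\bigl(4L(1+\log^2(L/L_0))\bigr)$. This function of $L$ is decreasing and its integral over $(0,\infty)$ is $\pi/4$, so $\sum_{L\ge2}p_L\le1$.

Consider the following random procedure. For $\sigma=1$ each copy of an edge may be traversed only in its given direction, and for $\sigma=2$ in either direction. While unused copies remain, do the following.
\begin{enumerate}[1.]
\item Choose a length $L\ge2$ with probability $p_L$.
\item Choose uniformly a traversal $v_1v_2$ of an unused copy.
\item For $j=2,\dots,L-1$, choose uniformly a traversal of an unused copy from $v_j$ to a vertex $v_{j+1}\notin\{v_1,\dots,v_j\}$.
\item Choose uniformly a traversal of an unused copy from $v_L$ to $v_1$.
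\end{enumerate}
The procedure is abandoned if some choice cannot be made.

Fix $K\in\mathcal K_\sigma$ with $k$ cycles. It can be produced in $k!\prod_C|C|$ ways, one for each ordering of its cycles and each choice of their first vertices. Let $\pi$ be the probability of a uniformly random one of these ways. To generate the order, give the cycles independent uniform labels in $[0,1]$ and take them by decreasing label.

Condition on the first vertex and on the label $\tau$ of a cycle $C$ of length $L$. There are $\sigma(N-j)$ traversals from $v_j$ to vertices outside $\{v_1,\dots,v_j\}$. One belongs to $C$. Each of the others uses a copy which lies in another cycle, and so it is available with probability $\tau$. By Jensen's inequality, the expected logarithm of the number of options at $v_j$ is at most $\varphi(\sigma(N-j)-1)$, where $\varphi(a)=\int_0^1\log(1+\tau a)\,d\tau$. The function $\varphi$ is concave. At $a_0=\sigma(N-1)-1$ we have
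\[
\varphi(a_0)=\log(\sigma N)-1+O\Bigl(\frac{\log N}N\Bigr),\qquad
\sigma\varphi'(a_0)=\frac1N+O\Bigl(\frac{\log N}{N^2}\Bigr).
\]
So the choices in 3 contribute at most $(L-2)\varphi(a_0)-\binom{L-1}2\sigma\varphi'(a_0)$ to $-\E\log\pi$. The choices in 2 and 4 together have at most $4N^2$ options, and $\log(4N^2)\le2\varphi(a_0)+4$. The lengths are at most $N$ and add up to $2m$. Therefore
\[
-\E\log\pi\ \le\ 2m\,\varphi(a_0)+\sum_{C\in K}\Bigl(4+\log\frac1{p_{|C|}}-\frac{|C|^2}{2N}\Bigr)+O(N\log N).
\]

The procedure produces $K$ with probability $k!\prod_C|C|\cdot\E\pi$, and $\E\pi\ge\exp(\E\log\pi)$. These probabilities add up to at most one. Use $k!\ge\lambda^ke^{-\lambda}$ with $\lambda=8e^4N^{3/2}=8e^4\exp(L_0^2/(2N))$. We obtain
\[
\sum_{K\in\mathcal K_\sigma}\ \prod_{C\in K}\frac{2\exp\bigl((|C|^2+L_0^2)/(2N)\bigr)}{1+\log^2(|C|/L_0)}\ \le\ \exp\bigl(2m\,\varphi(a_0)+O(N^{3/2})\bigr).
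\]
For $2\le L\le N$ we have $1+\log^2(L/L_0)\le2\exp((L-L_0)^2/(8N))$. Indeed, the left side is below $2$ if $L_0/2\le L\le2L_0$, and otherwise the right side is at least $N^{3/32}$. So the factor of $C$ is at least
\[
\exp\Bigl(\frac{|C|L_0}N+\frac{3(|C|-L_0)^2}{8N}\Bigr).
\]
It remains to note that $\sum_C|C|L_0/N=(N-1)L_0$, and that by Stirling's formula $2m\,\varphi(a_0)=2m\log\sigma+N\log(N-1)!+O(N\log N)$.
\end{proof}

\subsection{Calculation of the integral}

\begin{proof}[Proof of Theorem \ref{thm.main3}]
Complete a DCDC of a subgraph of $K_N$ by placing a digon on each missing edge. This is a bijection onto $\mathcal K_1$, so \eqref{eq.KL} becomes
\[
N^m\langle\xi\rangle=\sum_{K\in\mathcal K_1}N^{\#\{\text{digons of }K\}}\ \ge\ \dcdc(K_N).
\]
In Proposition \ref{prop.kraft} every cycle has weight at least $1$, and a digon has weight $N^{9/8-o(1)}\ge N$. The case $\sigma=1$ thus gives the upper bounds for $N^m\langle\xi\rangle$ and $\dcdc(K_N)$. The case $\sigma=2$ and \eqref{eq.oriented} give the upper bound for $2^{-m}\cdc(K_N)$. The three lower bounds follow from Theorem \ref{thm.main2} with $d=N-1$. Stirling's formula yields the stated form of $\langle\xi\rangle$.

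Let $K$ be a uniformly random DCDC of $K_N$. By Proposition \ref{prop.kraft} and the lower bound on $\dcdc(K_N)$,
\[
\E\exp\Bigl(\frac3{8N}\sum_{C\in K}(|C|-L_0)^2\Bigr)\le\exp\bigl(O(N^{3/2})\bigr).
\]
By Markov's inequality, $\sum_C(|C|-L_0)^2=O(N^{5/2})$ with probability tending to one. In that event the Cauchy--Schwarz inequality gives $\bigl|2m-|K|L_0\bigr|=O(|K|^{1/2}N^{5/4})$. As $L_0/\sqrt N\to\infty$, this forces $|K|=(1+o(1))N^2/L_0$. Moreover, for each fixed $\eta>0$, only $O(\eta^{-2}N^{5/2}/L_0^2)=o(|K|)$ cycles have $\bigl||C|-L_0\bigr|>\eta L_0$.
\end{proof}

\begin{remark}\rm
The two spanning trees in Theorems \ref{thm.main1}(b) and \ref{thm.main2}(b) serve only to provide a directed reserve. If the directed cycle double cover conjecture is true, then the first construction in Proposition \ref{prop.reserve} is a directed reserve. Both theorems then hold for all bridgeless graphs. So the conjecture is equivalent to its counting form: every bridgeless simple graph has at least $\Delta^{-C\sqrt{mn}}\prod_v(\deg v)!$ DCDCs.
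\end{remark}

\end{document}
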